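\documentclass[envcountsame,11pt]{llncs}
\usepackage[a4paper,margin=1.0in]{geometry}
\usepackage{amssymb,amsmath,booktabs}
\usepackage[breaklinks=true]{hyperref}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\bp}{\operatorname{bp}}
\newcommand{\tails}{\operatorname{tails}}
\newcommand{\heads}{\operatorname{heads}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Clique}{\textsc{Clique}}
\newcommand{\MUP}{\textsc{Max-Utility Popular Matching with Instability Costs}}
\makeatletter
\renewcommand\paragraph{\@startsection{paragraph}{4}{\z@}{0.8ex}{-1em}{\normalfont\normalsize\bfseries}}
\makeatother

\title{Popular matchings with bounded instability\\ and the exponent of Clique}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We study the search for a maximum-utility popular matching whose blocking edges have total cost at most $k$, where costs are positive integers. For bipartite graphs with a master list on one side, Schlotter and Cseh solved this problem in $O(|E|^{k+1})$ time and proved it $\mathsf{W}[1]$-hard. We show that their exponent can be improved: $f(k)\,n^{0.948k+O(1)}$ time suffices on $n$-vertex graphs, even for the larger class of globally ranked preferences.

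More precisely, let $\gamma$ be the optimal coefficient of $k$ in the exponent of $k$-\Clique{}. For polynomially bounded utilities, the optimal coefficient for the matching problem lies between $\gamma$ and $(3+\gamma)/4$. It equals $\gamma$ when the popular edges form a bounded number of nontrivial components. No complexity assumption is used.
\end{abstract}

\section{Introduction}

Consider a two-sided market in which every agent ranks its acceptable partners. A matching is \emph{stable} if no two agents would both rather be matched to each other~\cite{GS62}. It is \emph{popular} if it wins or ties a vote against every other matching~\cite{Gar75}. Popularity is the weaker requirement, so it leaves room for matchings of greater size or utility. The price is that some edges block the matching.

Schlotter and Cseh~\cite{SC22} proposed to put a budget on this price. Edges have utilities and costs, and one looks for a popular matching of high utility whose blocking edges cost at most~$k$ in total. They proved the problem $\mathsf{NP}$-complete in bipartite graphs already for $k=1$. If one side has a master list and all costs are positive, then trying every set of at most $k$ blocking edges solves it in $O(|E|^{k+1})$ time. They also showed that this case is $\mathsf{W}[1]$-hard.

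The two bounds are far apart. On $n$-vertex graphs the algorithm takes between $n^{k+1}$ and $n^{2k+2}$ steps, depending on the density, while the reduction encodes only a clique of size about $\sqrt{2k}$. Is it necessary to examine all candidate sets of blocking edges? What is the right exponent?

We answer the first question in the negative, and we relate the second to \Clique{}. Let $\gamma$ be the infimum of $\beta/g$ over all integers $g\ge3$ and reals $\beta\ge2$ such that cliques of size $g$ in $N$-vertex graphs can be detected in deterministic time $O(N^\beta)$. We write $\mu$ for the exponent of matrix multiplication, since $\omega$ will denote utilities. Triangle detection gives $\gamma\le\mu/3$.

\subsection{Related work}

\paragraph{Bounded instability.}
The closest work is that of Schlotter and Cseh~\cite{SC22}. Schlotter~\cite{Sch22} extended their algorithm to preferences that are close to a master list, still enumerating the blocking edges. We know of no earlier improvement of the exponent. Gupta et al.~\cite{GJR20} studied large matchings with few blocking edges without requiring popularity. Globally ranked preferences, which generalize master lists, were studied by Abraham et al.~\cite{ALMO08}.

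\paragraph{Popular matchings with edge utilities.}
Maximizing utility over all popular matchings is $\mathsf{NP}$-hard~\cite{FKPZ19}. We use the dual certificates of popularity from~\cite{KMN11,Kav16} and the subgraph of popular edges from~\cite{CK18,Kav18}. Kavitha~\cite{Kav20} used the components of this subgraph in an exponential algorithm for the problem without a budget.

\paragraph{Cliques and cuts.}
Splitting a solution into groups and searching for a triangle goes back to Ne\v{s}et\v{r}il and Poljak~\cite{NP85}. Sums of squares were used to turn numerical constraints into pairwise ones by Abboud, Lewi, and Williams~\cite{ALW14}. We also use the light-edge argument of Sleator and Tarjan~\cite{ST83}, the residual-graph description of minimum cuts~\cite{PQ80}, and the directed flow-augmentation theorem of Kim et al.~\cite{KKPW}.

It is known that $\mu<2.372$~\cite{DEK26}, and a recent preprint gives $\mu\le9/4$~\cite{OAI26}. Other recent preprints report refutations of the Exponential Time Hypothesis and of the $k$-Clique Hypothesis; see~\cite[Section~1.3]{Rect26}. We therefore state our bounds in terms of $\gamma$, so that they hold whatever its value is.

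\subsection{Our results and structure of the paper}

Table~\ref{tab:summary} lists the results. Statements marked with $(\star)$ are sketched in the text and proved in full in Appendix~\ref{sec:app}.

\paragraph{Sections~\ref{sec:prelim} and~\ref{sec:hard}.}
After the definitions, a short argument lowers the running time to $O(n^k|E|)$ (Observation~\ref{obs:simple}). We then encode a clique of size $k$ with budget exactly $k$. Hence no algorithm achieves a coefficient of $k$ below $\gamma$, even if the popular edges form a connected graph (Theorem~\ref{thm:lower}).

\paragraph{Section~\ref{sec:structure}.}
For globally ranked preferences, we show that popular matchings correspond to certain cuts in a digraph on $n$ vertices (Lemma~\ref{lem:cuts}). A popular matching with $k$ blocking edges is also described by a linear combination of at most $2k$ precomputed vectors, each nearly determined by a single blocking edge (Lemma~\ref{lem:sum}).

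\paragraph{Section~\ref{sec:alg}.}
This structure yields reductions to \Clique{}. With a bounded number of nontrivial popular components, they match the lower bound (Theorem~\ref{thm:few}). Our main result, Theorem~\ref{thm:main}, needs no assumption on the components. It gives the coefficient $(3+\gamma)/4$ for polynomially bounded utilities and $(9+\mu)/12$ for arbitrary utilities, each up to an arbitrary $\varepsilon>0$. The latter is below $0.948$, and it is at most $15/16$ by~\cite{OAI26}. We do not close the gap between $\gamma$ and $(3+\gamma)/4$ for unrestricted instances.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Model and notation}

\paragraph{Preference systems.}
Let $G=(A,B;E)$ be a bipartite graph without isolated vertices, with $V=A\cup B$ and $n=|V|$. When an edge is written $ab$, we mean $a\in A$ and $b\in B$. Each vertex ranks its incident edges strictly and prefers any of them to being unmatched. An edge \emph{blocks} a matching $M$ if both of its ends prefer it to their situation in $M$; these edges form the set $\bp(M)$. A matching $M$ is \emph{popular} if, for every matching $M'$, at most as many vertices prefer $M'$ to $M$ as prefer $M$ to $M'$.

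Preferences are \emph{globally ranked} if $E$ has a linear order in which every vertex prefers earlier edges to later ones. Such an order can be found by topological sorting. A \emph{master list} over $A$ is an order of $A$ followed by all vertices of $B$. It yields a global ranking: sort the edges by their end in $A$, and break ties by the preferences of that end. To \emph{scan} the edges means to process them in the global order. Choosing edges greedily during a scan gives a stable matching $M_s$.

We identify a matching with its characteristic vector, and write $\bar x$ for that of $M_s$. For $x\in\mathbb{R}^E$, let $x(v)$ be the sum of $x$ over the edges at $v$. Let $x(v,{<}e)$ and $x(v,{\le}e)$ be the same sum restricted to edges earlier than $e$ and not later than $e$, respectively. For $e=ab$ put
\[
w_x(e)=1-x(a,{\le}e)-x(b,{<}e).
\]
If $x$ is a matching, then $w_x(e)$ is $1$ if $e$ blocks it, $-1$ if both ends of $e$ prefer their partners, and $0$ otherwise.

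\paragraph{Popular edges and witnesses.}
An edge is \emph{popular} if it lies in some popular matching. The set $P$ of popular edges can be computed in polynomial time~\cite{CK18}. A \emph{component} always means the vertex set of a connected component of $(V,P)$. We let $p$ be the number of components with at least two popular edges.

A \emph{witness} of a matching $M$ is a function $h:V\to\{0,\frac12,1\}$ such that
\begin{itemize}
\item $h(b)-h(a)\ge w_M(e)$ for every edge $e=ab$, with equality if $e\in M$, and
\item $h(v)=\frac12$ for every vertex $v$ unmatched by $M$.
\end{itemize}
The following facts are collected in~\cite[Section~2.3 of the arXiv version]{FKPZ19}. The dual variables used there are $\alpha_a=1-2h(a)$ and $\alpha_b=2h(b)-1$.

\begin{proposition}[\cite{KMN11,Kav16,Kav18,HK13}]
\label{prop:witness}
A matching is popular if and only if it has a witness. If $h$ is a witness of $M$, then:
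\begin{itemize}
\item[\textup{(i)}] $h(b)-h(a)=w_M(e)$ for every $e=ab\in P$;
\item[\textup{(ii)}] $M$ covers $V(M_s)$;
\item[\textup{(iii)}] if $M$ covers a vertex $v\notin V(M_s)$, then $h(v)=1$ if $v\in A$, and $h(v)=0$ if $v\in B$.
\end{itemize}
\end{proposition}

The constant $\frac12$ is a witness of $M_s$. Hence $M_s\subseteq P$, and $w_{\bar x}(e)=0$ for all $e\in P$.

\paragraph{Running times.}
All algorithms are deterministic, and arithmetic on utilities takes unit time. The letter $f$ denotes a computable function that may change from line to line. Both $f$ and the $O(1)$ terms in exponents may depend on a fixed $\varepsilon>0$ and on the polynomial that bounds the utilities, if there is one.

\subsection{Problem definition and an initial result}

\begin{center}
\fbox{\parbox{14.5cm}{
\MUP{}:\\[2pt]
\begin{tabular}{p{1.8cm}p{12cm}}
Input: & A graph $G$ with strict preferences, utilities $\omega:E\to\mathbb{N}$, costs $c:E\to\mathbb{N}$, and $t,k\in\mathbb{N}$.\\
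Question: & Does $G$ have a popular matching $M$ with $\omega(M)\ge t$ and $c(\bp(M))\le k$?
\end{tabular}}}
\end{center}

Such a matching is a \emph{solution}. We call an instance \emph{ranked} if $G$ is bipartite, preferences are globally ranked, and $c(e)\ge1$ for all $e$. This includes all instances covered by the master-list algorithm of~\cite{SC22}. We may replace every cost above $k+1$ by $k+1$.

\begin{observation}
\label{obs:simple}
A ranked instance can be solved in $O\bigl(\binom{\nu+k}{k}|E|\bigr)$ time, where $\nu=\min\{|A|,|B|\}$.
\end{observation}

\begin{proof}
Scan the edges, and call an edge \emph{open} if no earlier edge of $M$ touches it. The open edges are exactly those of $M\cup\bp(M)$. So a solution is determined by a word that says ``take'' or ``skip'' for each open edge, with at most $\nu$ takes and $k$ skips. Pad the word at its end to exactly $\nu$ takes and $k$ skips. We try all such words, and check each resulting matching in linear time, using~\cite{HK13} for popularity.
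\qed
\end{proof}

\section{Hardness results}
\label{sec:hard}

\begin{theorem}[$\star$]
\label{thm:lower}
Given an integer $k\ge1$ and an $N$-vertex graph $G_0$, one can construct in $O(k^2N^2)$ time an instance with budget $k$ and $O(kN)$ vertices that has a solution if and only if $G_0$ has a clique of size $k$. In this instance,
\begin{itemize}
\item the graph is bipartite, and both sides have master lists,
\item the popular edges form a connected graph,
\item $c\equiv1$, and
\item we may choose either \textup{(a)} $t=1$, with utility $1$ on one edge and $0$ elsewhere, or \textup{(b)} $\omega\equiv1$ and $t=|M_s|+1=n/2$.
\end{itemize}
Consequently, such instances cannot be solved in $f(k)\,n^{\delta k+O(1)}$ time for any $0\le\delta<\gamma$.
\end{theorem}

\noindent{\it Proof sketch.}
We use the vertex gadgets of~\cite{SC22}, but omit the edge gadgets and join conflicting choices directly. A perfect matching selects one vertex in each of $k$ gadgets, and it is always popular. It has one blocking edge per gadget and one more for each selected pair that is not an edge of $G_0$. See Appendix~\ref{app:hard}.
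\qed

\section{Popular matchings under a global ranking}
\label{sec:structure}

From now on the instance is ranked.

\subsection{From functions to matchings}

Initially every vertex $v$ carries the label $v$. Scan the edges, and let the two ends of each popular edge exchange their labels when it is scanned. Let $\lambda(v,{<}e)$ and $\lambda(v,{\le}e)$ be the labels on $v$ just before and just after $e$ is scanned, and let $\lambda(v)$ be its final label. For $h\in\mathbb{R}^V$ define $x^h\in\mathbb{R}^E$ by
\begin{equation}
\label{eq:def}
x^h_e-\bar x_e=h(\lambda(a,{<}e))-h(\lambda(a,{\le}e))=h(\lambda(b,{\le}e))-h(\lambda(b,{<}e))\qquad(e=ab).
\end{equation}
The two expressions agree, and $x^h_e=0$ for $e\notin P$. The map $h\mapsto x^h$ is affine, and $x^0=\bar x$. Labels never leave their component, so adding a constant to $h$ on a component does not change~$x^h$.

Write $x=x^h$. Summing~\eqref{eq:def} at a vertex gives
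\begin{equation}
\label{eq:tel}
h(\lambda(a,\tau))=h(a)-x(a,\tau)+\bar x(a,\tau),\qquad
h(\lambda(b,\tau))=h(b)+x(b,\tau)-\bar x(b,\tau),
\end{equation}
where $\tau$ is ${<}e$, or ${\le}e$, or is omitted. Substituting into the definition of $w_x$, we get for every $e=ab$
\begin{equation}
\label{eq:slack}
h(b)-h(a)-w_x(e)=h(\lambda(b,{<}e))-h(\lambda(a,{\le}e))-w_{\bar x}(e).
\end{equation}
If $e$ is popular, then $\lambda(b,{<}e)=\lambda(a,{\le}e)$ and $w_{\bar x}(e)=0$. Thus
\begin{equation}
\label{eq:tight}
h(b)-h(a)=w_x(e)\qquad\text{for all }e=ab\in P.
\end{equation}
For $e\in P$, equation~\eqref{eq:tight} determines $x_e$ from $h$ and the values of $x$ on earlier edges. By Proposition~\ref{prop:witness}(i) and induction, \emph{$x^h=M$ whenever $h$ is a witness of $M$}.

\paragraph{Clusters.}
Run Kruskal's algorithm on $P$ in the global order. That is, start with singleton sets, and \emph{merge} two sets whenever a scanned popular edge joins them. The edges that cause merges form a forest $F$, so $|F|<n$. Every set that appears in the process is a \emph{cluster}. The clusters form a laminar family whose maximal members are the components. Until a cluster is merged with another, its labels stay inside it.

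\begin{lemma}
\label{lem:unique}
Suppose that $x^h$ and $x^{h'}$ are matchings, and that they are blocked by the same edges of $F$ inside a cluster $K$. Then $h-h'$ is constant on $K$.
\end{lemma}

\begin{proof}
We use induction on $|K|$. Let $K$ arise from $K_a\ni a$ and $K_b\ni b$ through the edge $e=ab$, and suppose that $h-h'$ is constant on each of $K_a$ and $K_b$. By~\eqref{eq:def}, the two matchings agree on all edges at $a$ or $b$ that are earlier than $e$. A matching contains $e$ exactly if it contains none of these edges and is not blocked by $e$. So the matchings also agree on $e$. Now~\eqref{eq:tight} gives $h(b)-h(a)=h'(b)-h'(a)$.
\qed
\end{proof}

Taking $h'=0$ shows that $h$ is constant on every cluster in which no edge of $F$ blocks $x^h$.

\subsection{Popular matchings as directed cuts}

We define a digraph $H$ on $V$, allowing parallel arcs and discarding loops. Its \emph{hard} arcs are
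\begin{itemize}
\addtolength{\itemindent}{14pt}
\item[(H1)] $\lambda(a,{\le}e)\to\lambda(b,{<}e)$ for each $e=ab\notin P$ with $w_{\bar x}(e)=0$;
\item[(H2)] $\lambda(b,{<}e)\to\lambda(a,{<}e)$ for each $e=ab\in P\setminus M_s$;
\item[(H3)] $v\to\lambda(v)$ and $\lambda(v)\to v$ for each $v\in V(M_s)$.
\end{itemize}
Each edge $ab\in F$ also gives a \emph{soft} arc $b\to a$, which we identify with the edge. Define
\begin{align*}
U^+&=(A\setminus V(M_s))\cup\{\lambda(b):b\in B\setminus V(M_s)\},\\
U^-&=(B\setminus V(M_s))\cup\{\lambda(a):a\in A\setminus V(M_s)\}.
\end{align*}
A set $X\subseteq F$ is \emph{valid} if $H-X$ has no path from $\Sigma$ to $\Theta$ for each of the three pairs
\begin{equation}
\label{eq:pairs}
(\Sigma,\Theta)\in\bigl\{(\tails(X),\heads(X)),\ (U^+,\heads(X)),\ (\tails(X),U^-)\bigr\}.
\end{equation}
Paths of length zero count. A component is \emph{touched} by $X$ if it contains an edge of $X$. Let $z_X\in\{0,1\}^V$ indicate the vertices of touched components that are reachable from $\tails(X)$ in $H-X$.

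\begin{lemma}
\label{lem:cuts}
A set $X\subseteq F$ is valid if and only if $X=\bp(M)\cap F$ for a popular matching~$M$. This matching is unique, and we denote it by $M_X$. Moreover, $M_X=x^{z_X}$, and $z_X(v)=1$ for every vertex $v$ of a touched component that is reachable from $U^+$ in $H-X$.
\end{lemma}

\begin{proof}
Call a function \emph{monotone} if it does not decrease along any arc of $H-X$.

\paragraph{Direction ``$\Leftarrow$''.}
Let $h$ be a witness of $M$, so that $x^h=M$, and let $X=\bp(M)\cap F$. The function $h$ does not decrease along (H1) by~\eqref{eq:slack}, along (H2) because $x^h\ge0$, and along (H3) by~\eqref{eq:tel} and Proposition~\ref{prop:witness}(ii). By~\eqref{eq:tight}, it does not decrease along the soft arcs outside $X$, it is $1$ on $\tails(X)$, and it is $0$ on $\heads(X)$.

Consider $v\notin V(M_s)$. If $M$ leaves $v$ unmatched, then $h(v)=h(\lambda(v))=\frac12$ by~\eqref{eq:tel}. Otherwise Proposition~\ref{prop:witness}(iii) and~\eqref{eq:tel} show that $(h(v),h(\lambda(v)))$ is $(1,0)$ for $v\in A$ and $(0,1)$ for $v\in B$. Hence $h\ge\frac12$ on $U^+$ and $h\le\frac12$ on $U^-$. As $h$ is monotone, $X$ is valid. Uniqueness of $M$ follows by applying Lemma~\ref{lem:unique} to each component.

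\paragraph{Direction ``$\Rightarrow$''.}
Let $X$ be valid. Let $h_1$ and $h_2$ indicate the vertices reachable in $H-X$ from $\tails(X)$ and from $\tails(X)\cup U^+$, respectively. Both functions are monotone, equal to $1$ on $\tails(X)$, and equal to $0$ on $\heads(X)$.

The vector $x^{h_i}$ is integral. It is nonnegative on $P\setminus M_s$ by (H2), and on $M_s$ by~\eqref{eq:def}. By~\eqref{eq:tel}, its sum at a vertex is exactly $1$ on $V(M_s)$, thanks to (H3), and at most $1$ elsewhere. So $x^{h_i}$ is a matching that covers $V(M_s)$. By~\eqref{eq:tight}, its blocking edges in $F$ are exactly those of~$X$.

By Lemma~\ref{lem:unique}, the difference $h_1-h_2$ is constant on each component, so $x^{h_1}=x^{h_2}=:M$. On a touched component this constant is $0$, as both functions are $1$ at a tail. On any other component $h_1$ is constant, again by Lemma~\ref{lem:unique}. This proves the claims about $z_X$.

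It remains to show that $h=(h_1+h_2)/2$ is a witness of $M=x^h$. For $e\in P$, and so for $e\in M$, we have equality by~\eqref{eq:tight}. For $e\notin P$, the right-hand side of~\eqref{eq:slack} is nonnegative: by (H1) if $w_{\bar x}(e)=0$, and because $0\le h\le1$ if $w_{\bar x}(e)=-1$. Finally, let $v$ be unmatched by $M$. Then $v\notin V(M_s)$, and $h(\lambda(v))=h(v)$ by~\eqref{eq:tel}. One of $v$ and $\lambda(v)$ lies in $U^+$, where $h_2=1$. The other lies in $U^-$, where $h_1=0$. Hence $h(v)=\frac12$.
\qed
\end{proof}

Since costs are positive, every solution is $M_X$ for a valid set $X$ with $|X|\le k$.

\subsection{Splitting a matching among its blocking edges}

The effects of different blocking edges on a matching need not be independent. Nevertheless, $z_X$ can be split into summands that are each almost determined by a part of $X$.

\begin{lemma}[$\star$]
\label{lem:sum}
For every $Y\subseteq F$ with $|Y|\le k$, one can compute in $f(k)\,n^{O(1)}$ time a set $\Z(Y)$ of at most $f(k)\,n$ vectors in $\mathbb{Z}^V$, with entries of absolute value at most $f(k)$, such that the following holds. For every valid $X$ with $|X|\le k$ and every partition $X=X_0\cup\dots\cup X_g$, we have
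\[
z_X=z_0+\dots+z_g\qquad\text{for some } z_i\in\Z(X_i).
\]
\end{lemma}

\noindent{\it Proof sketch.}
Follow the merges of Kruskal's algorithm. If neither the merging edge nor any edge inside one of the two clusters belongs to $X$, then $z_X$ on that cluster copies its value at a fixed vertex of the other cluster. Fewer than $2k$ merges are not of this kind, and each contributes a multiple of one precomputed vector. Each of these merges is among $O(\log n)$ merges associated with a single edge of $X$. See Appendix~\ref{app:sum}.
\qed

\section{Algorithms for globally ranked preferences}
\label{sec:alg}

Fix an integer $g\ge3$ and a real $\beta\in[2,g]$ such that $g$-\Clique{} can be solved in $O(N^\beta)$ time. For polynomially bounded utilities we choose them so that $\beta/g<\gamma+\varepsilon$. For arbitrary utilities we take $g=3$ and $\beta>\mu$ with $\beta/3<\mu/3+\varepsilon$.

\subsection{From quadratic conditions to cliques}

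Write $\langle r\rangle=r(r-1)$. For an integer $r$, this is nonnegative, and it is zero exactly if $r\in\{0,1\}$. For $z\in\mathbb{Z}^V$ and $y\in\mathbb{Z}^F$, put $x=x^z$ and define
\begin{align*}
Q(z,y)&=\sum_{e\in E}\langle x_e\rangle+\sum_{v\in V}\langle x(v)\rangle+\sum_{e=ab\in F}\langle 2y_e-z(b)+z(a)\rangle,\\
C(z)&=\sum_{e=ab\in E}c(e)\bigl(1-x(a,{\le}e)\bigr)\bigl(1-x(b,{\le}e)\bigr),\qquad
\Omega(z)=\sum_{e\in E}\omega(e)x_e .
\end{align*}
These polynomials have integer coefficients and degree at most $2$, and $\Omega$ has degree at most $1$. Let $\chi_X$ be the characteristic vector of $X\subseteq F$.

\begin{observation}
\label{obs:quad}
We have $Q(z,\chi_X)=0$ if and only if $x^z$ is a matching with $\bp(x^z)\cap F=X$. If this holds and $X$ is valid, then $x^z=M_X$, $C(z)=c(\bp(M_X))$, and $\Omega(z)=\omega(M_X)$.
\end{observation}

\begin{proof}
The first two sums in $Q$ vanish exactly for matchings. For a matching, $z(b)-z(a)=w_x(e)\in\{-1,0,1\}$ on $F$ by~\eqref{eq:tight}. So the third sum vanishes exactly if $w_x$ is $1$ on $X$ and at most $0$ on $F\setminus X$. The rest follows from Lemmas~\ref{lem:unique} and~\ref{lem:cuts}.
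\qed
\end{proof}

A \emph{test} on $g$ objects is a conjunction of conditions, each decidable in polynomial time and each involving at most two of the objects.

\begin{lemma}
\label{lem:clique}
Suppose we are given $g$ lists of at most $N$ items, a test, a vector $\xi_0\in\mathbb{Z}^d$, and a vector in $\mathbb{Z}^d$ for each item. Suppose we are also given at most four integer polynomials of degree at most~$2$ in $d$ variables, each with a target interval. Let $d$, the entries, and the coefficients be bounded in absolute value by $f(k)\,n^{O(1)}$.

In $f(k)\,n^{O(1)}N^\beta$ time we can decide whether one item can be chosen from each list so that the items pass the test and every polynomial meets its target at $\xi_0+\xi_1+\dots+\xi_g$, where $\xi_i$ is the vector of the $i$-th item. If $g=3$ and $\beta>\mu$, then one polynomial of degree at most $1$ with target $[t,\infty)$ may have arbitrary coefficients.
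\end{lemma}

\begin{proof}
Expanding a polynomial $\Pi$ gives $\Pi(\xi_0+\dots+\xi_g)=\sum_{1\le i<j\le g}\Pi_{ij}(\xi_i,\xi_j)$, where the $\Pi_{ij}$ may depend on $\xi_0$. They take integer values of absolute value at most $f(k)\,n^{O(1)}$. Try all ways to prescribe these $O(g^2)$ values so that the targets are met. For each way, join two items from different lists if they satisfy their conditions in the test and produce the prescribed values. The desired choices are the $g$-cliques of these graphs.

For the last claim, the polynomial of degree at most $1$ is a constant plus a sum of item weights. A triangle of maximum vertex weight can be found in $N^{\mu+o(1)}$ time~\cite{CL09}.
\qed
\end{proof}

What is still missing is a way to check that $X$ is valid.

\subsection{Few components}

\begin{theorem}
\label{thm:few}
For every $\varepsilon>0$, ranked instances of \MUP{} with polynomially bounded utilities can be solved in
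\[
f(k)\,(p+1)^k\,n^{(\gamma+\varepsilon)k+O(1)}
\]
time. For arbitrary utilities the same holds with $\mu/3$ in place of $\gamma$.
\end{theorem}

\begin{proof}
If a component has only one popular edge $e$, then $e\in M_s$, since otherwise $w_{\bar x}(e)=0$ would give a second popular edge at one of its ends. By Proposition~\ref{prop:witness}(ii), $e$ then lies in every popular matching. So a valid set touches only components counted by $p$. We try all $(p+1)^k$ or fewer choices for the union $D$ of the touched components, and consider only sets $X\subseteq F$ inside $D$.

Let $H_D$ be $H$ without the soft arcs inside $D$. Define $Q_D(z)$ as the sum of the following terms, where $v,v'\in D$ and reachability refers to $H_D$:
\begin{itemize}
\item $\langle z(v)\rangle$ for every $v$;
\item $\langle z(v')-z(v)\rangle$ whenever $v$ reaches $v'$;
\item $(z(v)-1)^2$ whenever $U^+$ reaches $v$, and $z(v)^2$ whenever $v$ reaches $U^-$.
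\end{itemize}
If $X$ is valid and touches exactly the components in $D$, then $H_D$ is a subgraph of $H-X$, and $Q_D(z_X)=0$ by Lemma~\ref{lem:cuts}.

Conversely, suppose that $Q(z,\chi_X)=Q_D(z)=0$. Then $z$ takes only the values $0$ and $1$ on~$D$. By~\eqref{eq:tight}, it is $1$ on $\tails(X)$ and $0$ on $\heads(X)$, and it does not decrease along the other soft arcs inside $D$. Consider a path in $H-X$ for one of the pairs in~\eqref{eq:pairs}. It meets $D$, its first vertex in $D$ has value $1$, and its last vertex in $D$ has value $0$. But consecutive vertices of the path in $D$ are joined by a soft arc outside $X$ or by a path in $H_D$, so $z$ never decreases between them. This contradiction shows that $X$ is valid.

Now for each $\kappa\le k$ let $q=\lfloor\kappa/g\rfloor$. Try all sets $X_0$ of $\kappa-gq<g$ edges and all $z_0\in\Z(X_0)$. For $i=1,\dots,g$, list all pairs $(X_i,z_i)$ with $|X_i|=q$ and $z_i\in\Z(X_i)$, and give such an item the vector $(z_i,\chi_{X_i})$. Apply Lemma~\ref{lem:clique} with $\xi_0=(z_0,\chi_{X_0})$, with the test that $X_0,\dots,X_g$ are disjoint, and with the targets
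\[
Q=0,\qquad Q_D=0,\qquad C\le k,\qquad \Omega\ge t.
\]
Any successful choice gives a solution by Observation~\ref{obs:quad}. Any solution gives a successful choice by Lemma~\ref{lem:sum}. The lists have at most $f(k)\,n^{q+1}$ items, so each choice of $D$ takes $f(k)\,n^{\beta k/g+O(1)}$ time.
\qed
\end{proof}

Together with Theorem~\ref{thm:lower}, this determines the optimal coefficient for bounded $p$.

\begin{corollary}
\label{cor:tight}
Fix $p_0\ge1$, and consider ranked instances with $p\le p_0$ and polynomially bounded utilities. The infimum of all $\delta\ge0$ for which they can be solved in $f(k)\,n^{\delta k+O(1)}$ time is exactly $\gamma$.
\end{corollary}

\subsection{Arbitrarily many components}

If $p$ is large, guessing $D$ may cost as much as guessing $X$. Instead we guess three quarters of $X$ and check the rest by a test. We need the following theorem. An $s$--$t$ cut is a set of arcs that meets every $s$--$t$ path, and it is \emph{minimal} if no proper subset is a cut.

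\begin{proposition}[{\cite[Theorem~1.2]{KKPW}}]
\label{prop:aug}
Given an $n$-vertex digraph $J$ with unit capacities, vertices $s,t$, and an integer $k$, one can compute in $2^{O(k^4\log k)}n^{O(1)}$ time a family of arc sets with the following property. For every minimal $s$--$t$ cut $Y$ of size at most $k$, the family contains a set $R$ such that $Y$ is a minimum $s$--$t$ cut in $J+R$, where the arcs of $R$ have infinite capacity.
\end{proposition}

In the next lemma, $X_1,\dots,X_g$ are ordered $q$-tuples of edges of $F$, so that a test may refer to positions in them.

\begin{lemma}
\label{lem:tests}
Given $X_0\subseteq F$ and $q$ with $|X_0|+gq\le k$, one can compute in $f(k)\,n^{O(1)}$ time a family $\mathcal{T}(X_0,q)$ of tests on $(X_1,\dots,X_g)$ such that the following hold.
\begin{itemize}
\item[\textup{(i)}] If $X_0,\dots,X_g$ are disjoint and $(X_1,\dots,X_g)$ passes a test in $\mathcal{T}(X_0,q)$, then $X_0\cup\dots\cup X_g$ is valid.
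\item[\textup{(ii)}] Every valid $X$ with $|X|\le k$ has a partition into $X_0,\dots,X_g$, with $q=\lfloor|X|/(4g)\rfloor$, such that $(X_1,\dots,X_g)$ passes a test in $\mathcal{T}(X_0,q)$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $W=X_1\cup\dots\cup X_g$ and $X=X_0\cup W$. Fix a pair $(\Sigma,\Theta)$ from~\eqref{eq:pairs}. If $\Sigma=\tails(X)$, let $\Sigma_i=\tails(X_i)$ for $0\le i\le g$. If $\Sigma=U^+$, let $\Sigma_0=U^+$ and $\Sigma_i=\emptyset$ for $i\ge1$. Define the sets $\Theta_i$ in the same way. We describe three kinds of tests, each of which implies that $H-X$ has no path from $\Sigma$ to $\Theta$. The family $\mathcal{T}(X_0,q)$ consists of all conjunctions of one such test for each of the three pairs. This will give~(i).

\paragraph{Forward tests.}
These are used only for $\Sigma=\tails(X)$. There is one for each way to assign the arcs of $X_0$ to indices in $\{1,\dots,g\}$. Let $Z_i$ be the set of vertices reachable in $H-(X_0\cup X_i)$ from $\tails(X_i)$ and from the tails of the arcs assigned to $i$. The test requires $Z_i\cap\Theta_j=\emptyset$ for all $i\ge1$ and $j\ge0$. Each condition involves only $X_i$, $X_j$, and the fixed set $X_0$. The sets $Z_i$ together contain every vertex reachable from $\Sigma$ in $H-X$, so passing the test excludes a path to~$\Theta$.

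\paragraph{Backward tests.}
These are used only for $\Theta=\heads(X)$. They are the forward tests in the reverse digraph, with the roles of $\Sigma$ and $\Theta$ exchanged.

\paragraph{Flow tests.}
Form $J$ from $H-X_0$ by adding a vertex $s^*$ with arcs to $\Sigma_0$ and a vertex $t^*$ with arcs from $\Theta_0$. Choose a set $R$ from the family of Proposition~\ref{prop:aug} for $(J,s^*,t^*,k)$, or $R=\emptyset$. Choose also a set of positions in the tuples, and let $Y\subseteq W$ consist of the arcs at these positions. We keep this choice only if the number of positions equals the maximum flow value in $J+R$. Fix a maximum flow. The test requires that in its residual graph
\begin{equation}
\label{eq:res}
\text{no vertex of }\{s^*\}\cup\Sigma\cup\tails(Y)\text{ reaches a vertex of }\{t^*\}\cup\Theta\cup\heads(Y).
\end{equation}
The residual graph does not depend on $X_1,\dots,X_g$. So~\eqref{eq:res} is a conjunction of conditions on two vertices at a time, and it is indeed a test.

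Suppose that~\eqref{eq:res} holds, and let $Z$ be the set of vertices reachable in the residual graph from $\{s^*\}\cup\Sigma\cup\tails(Y)$. No residual arc leaves $Z$, and $Z$ contains $s^*$ but not $t^*$. Hence the arcs of $J+R$ that leave $Z$ have total capacity equal to the flow value $|Y|$. They include $Y$, so they are exactly $Y$. As $Z$ contains $\Sigma$ and avoids $\Theta$, there is no path from $\Sigma$ to $\Theta$ in $H-X$.

\paragraph{Choosing the partition.}
To prove (ii), let $X$ be valid. Reachability now refers to $H-X$ unless stated otherwise. Choose an inclusion-minimal set $X^+\subseteq X$ such that every tail of $X$ is reachable from $\tails(X^+)$. By minimality, the tail of one arc of $X^+$ does not reach the tail of another. Since every tail of $X$ is reachable from $\tails(X^+)$, it follows that
\begin{equation}
\label{eq:one}
\text{every tail of $X$ reaches the tail of at most one arc of $X^+$.}
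\end{equation}
Symmetrically, choose an inclusion-minimal $X^-\subseteq X$ such that every head of $X$ reaches $\heads(X^-)$. Then every head of $X$ is reached from the head of at most one arc of $X^-$.

One of the four sets $X^+\cap X^-$, $X^+\setminus X^-$, $X^-\setminus X^+$, and $X\setminus(X^+\cup X^-)$ has at least $|X|/4$ elements. Choose $W$ of size $gq$ inside it, split $W$ arbitrarily into $X_1,\dots,X_g$, and let $X_0=X\setminus W$. Then $W\subseteq X^+$ or $X^+\subseteq X_0$, and likewise for $X^-$. For each pair $(\Sigma,\Theta)$ we exhibit a test that is passed.

\emph{Case 1: $\Sigma=\tails(X)$ and $W\subseteq X^+$.}
If the tail of an arc of $X_0$ reaches the tail of an arc of some $X_i$, assign the former arc to $i$. This index is unique by~\eqref{eq:one}. Assign the remaining arcs of $X_0$ arbitrarily. Consider a path in $H-(X_0\cup X_i)$ that starts at one of the vertices defining $Z_i$. It uses no arc of $W\setminus X_i$, because the tail of the first such arc would be reachable in $H-X$, contrary to~\eqref{eq:one} and the assignment. So it is a path in $H-X$. As $X$ is valid, the forward test is passed.

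\emph{Case 2: $\Theta=\heads(X)$ and $W\subseteq X^-$.}
By symmetry, a backward test is passed.

\emph{Case 3: neither of the above.}
Then $\Sigma=U^+$ or $X^+\subseteq X_0$, so every vertex of $\Sigma$ is reachable from $\Sigma_0$. Likewise, every vertex of $\Theta$ reaches $\Theta_0$. Since $X$ is valid, $W$ is an $s^*$--$t^*$ cut in $J$. Let $Y\subseteq W$ be a minimal cut, and choose $R$ so that $Y$ is a minimum cut in $J+R$; if $Y=\emptyset$, take $R=\emptyset$.

Let $Z$ be the set of vertices reachable from $s^*$ in $(J+R)-Y$. The arcs leaving $Z$ form a cut contained in $Y$, so they are exactly $Y$. As this cut is minimum, no residual arc leaves $Z$. The set $Z$ contains $s^*$, $\tails(Y)$, and $\Sigma$. It avoids $t^*$ and $\heads(Y)$. It also avoids $\Theta$, since every vertex of $\Theta$ reaches $t^*$ in $J-Y$. Hence~\eqref{eq:res} holds.

Finally, there are at most $g^k$ forward and $g^k$ backward tests, and $f(k)\,n^{O(1)}$ flow tests, for each of the three pairs. This gives the bound on the running time.
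\qed
\end{proof}

\begin{theorem}
\label{thm:main}
For every $\varepsilon>0$, ranked instances of \MUP{} can be solved
\begin{itemize}
\item in $f(k)\,n^{((3+\gamma)/4+\varepsilon)k+O(1)}$ time if utilities are polynomially bounded, and
\item in $f(k)\,n^{((9+\mu)/12+\varepsilon)k+O(1)}$ time for arbitrary utilities.
\end{itemize}
In particular, bipartite instances with a master list on one side and positive costs can be solved in $f(k)\,n^{0.948k+O(1)}$ time.
\end{theorem}

\begin{proof}
For each $\kappa\le k$, let $q=\lfloor\kappa/(4g)\rfloor$. Try every $X_0\subseteq F$ of size $\kappa-gq$, every $z_0\in\Z(X_0)$, and every test in $\mathcal{T}(X_0,q)$. For $i=1,\dots,g$, list all pairs $(X_i,z_i)$, where $X_i$ is a $q$-tuple of distinct edges of $F\setminus X_0$ and $z_i\in\Z(X_i)$. Give such an item the vector $(z_i,\chi_{X_i})$, and let $\xi_0=(z_0,\chi_{X_0})$. Add disjointness of the $X_i$ to the test, and apply Lemma~\ref{lem:clique} with the targets $Q=0$, $C\le k$, and $\Omega\ge t$.

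If a choice succeeds, then $X=X_0\cup\dots\cup X_g$ is valid by Lemma~\ref{lem:tests}(i), and $M_X$ is a solution by Observation~\ref{obs:quad}. Conversely, a solution is $M_X$ for a valid $X$ with $|X|\le k$. Partition $X$ as in Lemma~\ref{lem:tests}(ii), and split $z_X$ as in Lemma~\ref{lem:sum}. This gives a successful choice.

There are at most $n^{\kappa-gq}$ sets $X_0$, and the lists have at most $f(k)\,n^{q+1}$ items. So the time spent on $\kappa$ is $f(k)\,n^{\kappa-(g-\beta)q+O(1)}$. Since $q\ge\kappa/(4g)-1$ and $\beta\le g$, we have
\[
\kappa-(g-\beta)q\le\frac{3+\beta/g}{4}\,k+g .
\]
Both bounds follow from the choice of $g$ and $\beta$. The last statement uses $\mu<2.372$.
\qed
\end{proof}

\section{Conclusion}

Exhaustive search over the blocking edges is not optimal for master lists, or more generally for globally ranked preferences. With a bounded number of nontrivial popular components, the problem has the same asymptotic exponent as \Clique{}.

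The main open question is whether the coefficient $\gamma$ can be attained for every $p$. Our only loss occurs in Lemma~\ref{lem:tests}, where three quarters of the cut are guessed. A version of that lemma with $|X_0|=o(k)$ and $f(k)\,n^{o(k)}$ tests would settle the question. It would also be interesting to find the best exponent in terms of $|E|$, since the instances of Theorem~\ref{thm:lower} are dense.

\begin{table}[ht]
\centering
\begin{tabular}{l@{\quad}l@{\quad}l@{\quad}l}
\toprule
instances & utilities & bound & source\\
\midrule
master list on one side & arbitrary & $O(|E|^{k+1})$ & \cite{SC22}\\
ranked & arbitrary & $O(n^k|E|)$ & Obs.~\ref{obs:simple}\\
ranked & arbitrary & $\delta\le(9+\mu)/12$ & Thm.~\ref{thm:main}\\
ranked & polynomial & $\gamma\le\delta\le(3+\gamma)/4$ & Thms.~\ref{thm:lower},~\ref{thm:main}\\
ranked, $p$ bounded & arbitrary & $\gamma\le\delta\le\mu/3$ & Thms.~\ref{thm:lower},~\ref{thm:few}\\
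ranked, $p$ bounded & polynomial & $\delta=\gamma$ & Cor.~\ref{cor:tight}\\
\bottomrule
\end{tabular}
\medskip
\caption{Overview of the bounds. Costs are positive throughout, and $\delta$ is the infimum of the coefficients for which time $f(k)\,n^{\delta k+O(1)}$ is possible.}
\label{tab:summary}
\end{table}

\appendix
\section{Appendix: Deferred proofs}
\label{sec:app}

\subsection{Proof of Theorem~\ref{thm:lower}}
\label{app:hard}

\paragraph{Construction.}
Let $V_1,\dots,V_k$ be disjoint copies of $V(G_0)$, and order their union linearly so that $V_1<\dots<V_k$. Two vertices from different copies \emph{conflict} if they represent equal or nonadjacent vertices of $G_0$.

Side $A$ consists of a vertex $a_v$ for each $v\in V_1\cup\dots\cup V_k$, together with $t_0,\dots,t_k$. Side $B$ consists of a vertex $b_v$ for each such $v$, together with $s_0,\dots,s_k$. The edges are
\begin{itemize}
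\item $a_vb_v$, $a_vs_i$, and $t_ib_v$ for $1\le i\le k$ and $v\in V_i$;
\item $t_{i-1}s_i$ for $1\le i\le k$, and the edge $e^\star=t_0s_0$;
\item a \emph{conflict edge} $a_ub_v$ for each conflicting pair $u<v$.
\end{itemize}
The master list over $A$ has the $a_v$ in decreasing order of $v$, followed by the $t_i$. The master list over $B$ has the $b_v$ in increasing order of $v$, followed by $s_1,\dots,s_k,s_0$. Thus $a_v$ and $b_v$ are each other's first choice, and $s_i$ and $t_i$ are their respective last choices for $v\in V_i$.

The stable matching $M_s$ consists of all edges $a_vb_v$ and $t_{i-1}s_i$. It leaves only $s_0$ and $t_k$ unmatched. We set $c\equiv1$, and in variant (a) we give utility $1$ to $e^\star$.

\paragraph{Perfect matchings.}
For $\sigma=(v_1,\dots,v_k)\in V_1\times\dots\times V_k$, call the $v_i$ \emph{selected}, and let
\[
M_\sigma=\{e^\star\}\cup\{a_{v_i}s_i,\ t_ib_{v_i}:1\le i\le k\}\cup\{a_vb_v:v\text{ not selected}\}.
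\]
Every perfect matching has this form. Indeed, it contains $e^\star$, as $s_0$ has degree $1$. Suppose that it has the stated form on the first $i-1$ gadgets. Then $t_{i-1}$ is taken, so $s_i$ is matched to some $a_{v_i}$. Each $b_v$ with $v\in V_i$ has only $a_v$ and $t_i$ available. This forces $t_ib_{v_i}$, and then $a_vb_v$ for all other $v\in V_i$.

No edge $t_{i-1}s_i$ blocks $M_\sigma$, as it is the last choice of $s_i$. The vertices $a_v$ and $b_v$ of an unselected $v$ have their first choices. So the blocking edges of $M_\sigma$ are the $k$ edges $a_{v_i}b_{v_i}$ and the conflict edges between selected vertices. Hence $|\bp(M_\sigma)|\le k$ exactly if $\sigma$ represents a clique.

\paragraph{Popularity.}
Every $M_\sigma$ is popular. Define $h$ as follows, where $1\le i\le k$:
\begin{itemize}
\item $h=0$ on $s_0$, $t_0$, $s_i$, $a_{v_i}$, and on $a_v$ and $b_v$ for $v\in V_i$ with $v>v_i$;
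\item $h=1$ on $t_i$, $b_{v_i}$, and on $a_v$ and $b_v$ for $v\in V_i$ with $v<v_i$.
\end{itemize}
The two ends of each edge of $M_\sigma$ have equal values. Each blocking edge has value $0$ in $A$ and value $1$ in $B$. Edges with $w_{M_\sigma}=-1$ impose no condition. The remaining edges have $w_{M_\sigma}=0$, and they are of four kinds:
\begin{itemize}
\item the edge $t_0s_1$;
\item edges $a_vs_i$ with $v>v_i$;
\item edges $t_ib_v$ with $v<v_i$;
\item conflict edges with exactly one selected end.
\end{itemize}
For the first three kinds the two ends have equal values. For the last kind, the selected end has value $0$ if it lies in $A$ and value $1$ if it lies in $B$. So $h$ is a witness. In particular, the edges of $M_s$ and of all the $M_\sigma$ are popular, and they connect all vertices.

\paragraph{Correctness.}
In variant (b), a matching reaches the target exactly if it is perfect. In variant~(a), a popular matching that reaches the target covers $s_0$ and, by Proposition~\ref{prop:witness}(ii), all of $V(M_s)$. It thus covers $B$, and it is perfect because $|A|=|B|$. So in both variants the solutions are exactly the matchings $M_\sigma$ for which $\sigma$ represents a clique.

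Finally, an algorithm with running time $f(k)\,n^{\delta k+O(1)}$ would solve $k$-\Clique{} in $O(N^{\delta k+O(1)})$ time for every fixed $k$, where the $O(1)$ term does not depend on $k$. Letting $k$ tend to infinity gives $\gamma\le\delta$.
\qed

\subsection{Proof of Lemma~\ref{lem:sum}}
\label{app:sum}

\paragraph{Reference vertices.}
Let the edge $e\in F$ merge clusters $L$ and $L'$, with ends $v\in L$ and $v'\in L'$. The \emph{reference vertex} of $L$ is
\[
r(L)=\begin{cases}\lambda(v,{<}e)&\text{if $M_s$ covers $v'$ by an edge earlier than $e$,}\\ v&\text{otherwise.}\end{cases}
\]
It lies in $L$ and does not depend on $X$. Let $X$ be valid, and write $z=z_X$ and $x=x^z=M_X$.

\medskip
\noindent\emph{Claim.} If $e\notin X$ and $L'$ contains no edge of $X$, then $z$ equals $z(r(L))$ everywhere on $L'$.

\medskip
By Lemma~\ref{lem:unique}, $z$ is constant on $L'$. So $z(\lambda(v',{<}e))=z(v')$, and by~\eqref{eq:def}, $x$ agrees with $\bar x$ on all edges at $v'$ that are earlier than $e$. If $M_s$ contains one of these edges, then $x_e=\bar x_e=0$, and~\eqref{eq:def} gives $z(\lambda(v,{<}e))=z(\lambda(v',{<}e))=z(v')$. Otherwise $x$ contains none of them, so $w_x(e)\ge0$. As $e$ does not block $x$, we get $w_x(e)=0$, and~\eqref{eq:tight} gives $z(v)=z(v')$. This proves the claim.

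\paragraph{Construction.}
We define a vector $\psi_K\in\{0,1\}^V$ for every cluster $K$. If $K$ is a component, then $\psi_K$ is its characteristic vector. Otherwise let $K=L_0\subset L_1\subset\dots\subset L_m$ be the clusters containing $K$. Set $\psi_K$ to $1$ on $L_0$, and to $0$ on $L_1\setminus L_0$ and outside $L_m$. For $j=1,\dots,m-1$ in turn, set it to the constant $\psi_K(r(L_j))$ on $L_{j+1}\setminus L_j$. By laminarity, $\psi_K$ is constant on every cluster disjoint from $L_1$.

In each merge, call the smaller cluster \emph{light}, breaking ties in a fixed way. For $e\in F$, let $\Lambda(e)$ consist of
\begin{itemize}
\item the light cluster of the merge caused by $e$,
\item all light clusters that contain both ends of $e$, and
\item the component of $e$.
\end{itemize}
A light cluster at least doubles in size when merged, so $|\Lambda(e)|\le\log_2n+2$.

Let $\Z(Y)$ consist of all integer combinations of at most $2k$ vectors $\psi_K$ with $K\in\bigcup_{e\in Y}\Lambda(e)$, with coefficients of absolute value at most $4^k$. The empty combination is included. Then $|\Z(Y)|\le f(k)(\log_2n+2)^{2k}\le f(k)\,n$, and the set can be computed within the stated time. It suffices to show that $z\in\Z(X)$, since each term can then be given to a part $X_i$ that contains an edge responsible for it.

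\paragraph{Correctness.}
Call a merge \emph{special} if its edge is in $X$, or if both of its clusters contain an edge of $X$. A component with $j\ge1$ edges of $X$ has $j$ special merges of the first type and at most $j-1$ of the second. The light cluster of a special merge belongs to $\Lambda(e)$ for some $e\in X$.

We follow the merges in order and maintain a remainder $\rho$, initially $z$. It is obtained from $z$ by subtracting one multiple of $\psi_K$ for the light cluster $K$ of each special merge so far. The invariant is that $\rho$ is constant on every current cluster. This is trivial for singletons.

Consider a special merge, with light cluster $K$ and other cluster $K'$. Subtract $(\rho(K)-\rho(K'))\psi_K$, where $\rho(K)$ and $\rho(K')$ denote the two constant values. The remainder becomes constant on $K\cup K'$. It stays constant on the other current clusters, because $\psi_K$ is constant on them.

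Now consider a merge of $L$ and $L'$ that is not special. We may assume that $L'$ contains no edge of $X$. We show that $z$, and every $\psi_K$ used so far, takes on $L'$ the value it has at $r(L)$. For $z$ this is the claim. The special merge that produced $\psi_K$ did not take place inside $L'$. If it took place inside $L$, the property holds by the definition of $\psi_K$. Otherwise it took place outside $L\cup L'$, and $\psi_K$ is constant on $L\cup L'$. Hence $\rho$ equals $\rho(r(L))$ on $L'$, and the invariant is preserved.

At the end, $\rho$ is constant on every component. On an untouched component it is $0$, since $z$ and all the subtracted vectors vanish there. For each touched component $K$, subtract $\rho(K)\psi_K$. The remainder is now zero, and we have used at most $2|X|\le2k$ terms.

Each coefficient is a value of the current remainder or a difference of two such values. Since $z$ and the $\psi_K$ are $0/1$ vectors, its absolute value is at most $1$ plus the sum of the absolute values of the earlier coefficients. So the $j$-th coefficient has absolute value at most $2^{j-1}\le4^k$. Thus $z\in\Z(X)$.
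\qed

\end{document}
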